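\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\dtt}{\,\frac{dt}{t}}

\title[Hilbert transforms along variable curves]{Hilbert transforms along variable planar curves without local smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Yu that the truncated Hilbert transform along a variable non-flat curve $(t,u(x,y)\gamma(t))$, with $u$ Lipschitz, is bounded on $L^p(\R^2)$ for all $1<p<\infty$. A direct $TT^*$ argument takes the place of local smoothing, and all exponents are treated at once. Only classical Calder\'on--Zygmund and Littlewood--Paley theory is quoted.
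\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma:[-1,1]\to\R$ be continuous, even or odd, strictly increasing on $[0,1]$ and of class $C^3$ on $(0,1]$, with $\gamma(0)=0$. For a Borel function $u:\R^2\to\R$ and a Schwartz function $f$, set
\[
H^\gamma f(x,y)={\rm p.\,v.}\int_{-1}^1 f\big(x-t,\,y-u(x,y)\gamma(t)\big)\dtt .
\]
Our aim is to prove the $L^p$ bounds for $H^\gamma$ by elementary means.

The straight case $\gamma(t)=t$ with $u$ Lipschitz is the subject of Stein's conjecture \cite{St87}. Stein and Street \cite{SS} treated analytic $u$, Lacey and Li \cite{LL} obtained a conditional result for $u\in C^{1+\alpha}$, and Bateman and Thiele \cite{BT} treated $u$ depending on $x$ alone. Two recent preprints address Lipschitz fields, for $p=2$ \cite{OAI} and for $2\le p<\infty$ \cite{Long}. We use none of these results.

In the presence of curvature one has the following theorem.

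\begin{theorem}\label{main}
Suppose that
\begin{enumerate}
\item[\rm(i)] $\inf_{0<t\le1}|(\gamma'/\gamma'')'(t)|>0$;
\item[\rm(ii)] $\inf_{0<t\le1}|t^n\gamma^{(n)}(t)/\gamma(t)|>0$ for $n=1,2$;
\item[\rm(iii)] $\sup_{0<t\le1}|t^n\gamma^{(n)}(t)/\gamma(t)|<\infty$ for $n=1,2,3$.
\end{enumerate}
If $\|u(x,\cdot)\|_{\rm Lip}\le 1/(2\gamma(1))$ for every $x\in\R$, then
\[
\|H^\gamma f\|_p\lesssim_{\gamma,p}\|f\|_p,\qquad 1<p<\infty .
\]
\end{theorem}

\begin{remark}
This is the main theorem of Liu and Yu \cite[Theorem 1.1]{LY}, with the same Lipschitz constant and the same range of $p$. There $u$ is assumed Lipschitz in both variables, and (iii) is imposed for all $n\le N$ with $N$ large. The proof below needs only the vertical Lipschitz condition and $N=3$.
\end{remark}

We recall the earlier work on curves. For constant $u$ the theory is classical; see \cite{SW78}. Guo, Hickman, Lie and Roos \cite{GHLR} proved the $L^p$ bounds for $\gamma(t)=|t|^\alpha$ or ${\rm sgn}(t)|t|^\alpha$, $\alpha\ne1$, when $u$ depends on $x$ alone, and Lie \cite{Lie} treated much more general curves with coefficients depending on $x$. For the same homogeneous curves and Lipschitz $u$, the maximal function was bounded in \cite{GHLR}, and the Hilbert transform by Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ}. Both arguments depend on local smoothing.

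The proof in \cite{LY} has four main inputs. The first is the diagonalization theorem of \cite{DGTZ}, which rests on Jones' beta numbers. The second is the variable coefficient local smoothing theorem of \cite{BHS}. The third, used for $p<2$, is the maximal theorem of Liu, Song and Yu \cite{LSY}. The fourth, used for $p>2$, is a Banach-valued version of a theorem of Seeger \cite{Se} on a space of homogeneous type.

\medskip

We keep the outline of \cite{BT,GHLR,DGTZ,LY}: pass to a square function in the vertical frequency, remove the scales on which the curve looks horizontal, and prove exponential decay for the others. The four inputs are replaced by three short arguments.

The main new ingredient is the proof of the decay, which takes place in $L^2$. The kernel of $TT^*$ is small unless two curves of the family are nearly tangent. Fix one curve, and consider the curves attached to the points $(\tx,\ty)$ of a vertical line, with a free coefficient $\tilde u$. Normalize $\gamma(1)=1$. Tangency forces $(\ty,\tilde u)$ onto an arc of slope at least $1$ in absolute value, whereas the graph of $u(\tx,\cdot)$ has slope at most $1/2$. Hence tangency can happen at essentially one place (Lemma \ref{tangency}), and Schur's test applies. Bounding a $TT^*$ kernel by maximal functions is a method of Stein and Wainger \cite{SW01}, used in \cite{GHLR} after a Fourier transform in $y$, which is not available here. Counting tangencies is familiar from circular maximal functions \cite{Bo,KW}.

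Next, for $p\neq2$ we use the domination by shifted maximal functions from \cite{GHLR}; the logarithmic vector valued bound for such functions appears in \cite{Mu,GHLR}. What we add is that the shifts may depend on the point, provided that they do not concentrate mass (Lemma \ref{shift}). The Lipschitz condition guarantees this.

Finally, the reduction to a square function needs only a commutator estimate (Lemma \ref{comm}), which is a weak relative of \cite[Theorem 1.1]{DGTZ}. We derive it from Carleson's inequality by the standard subtraction of a paraproduct, as in \cite{CJ}. The idea of integrating its gain against $dt/t$ is from \cite{DGTZ}. A Lipschitz commutator also occurs in \cite{OAI}; see the account in \cite{GP}.

\medskip

Section 2 records what we need about $\gamma$. Sections 3 and 4 contain two estimates on the real line. Section 5 reduces Theorem \ref{main} to three lemmas, which are proved in Sections 6, 7 and 8.

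\medskip

Implicit constants may depend on $\gamma$ and $p$, but never on $u$. Fix a smooth even function $\varphi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\phi(t)=\varphi(t)-\varphi(2t)$. Define real even functions $\sigma,\rho,\psi,\omega$ by
\[
\widehat\sigma=\varphi,\qquad \widehat\rho=\phi,\qquad \widehat\psi(\eta)=\varphi(\eta/2)-\varphi(4\eta),\qquad \omega(y)=(1+y^2)^{-1}.
\]
For these four functions a subscript denotes a dilation, as in $\omega_k(y)=2^k\omega(2^ky)$. Let $P_k$ and $Q_k$ be convolution with $\rho_k$ and $\psi_k$, so that $Q_kP_k=P_k$. On $\R^2$ they act in the variable $y$. We write $M_1,M_2$ for the Hardy--Littlewood maximal operators in $x$ and $y$, and $H_1^*$ for the maximally truncated Hilbert transform in $x$.

Besides interpolation, we quote the following classical facts, where $1<p<\infty$. See \cite{Gr,St93} for the first three and \cite{RRT,GLY} for the last.
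\begin{enumerate}
\item[(F1)] (Littlewood--Paley) $\|(P_kf)_k\|_{L^p(\ell^2)}\simeq\|f\|_p$ for $f\in L^p$.
\item[(F2)] (Fefferman--Stein, Cotlar) $M_1$, $M_2$ and $H_1^*$, acting on each component, are bounded on $L^p(\ell^2)$.
\item[(F3)] (Carleson) $\sum_k\int_\R|P_k\beta|^2|\omega_k*g|^2\lesssim\|\beta\|_\infty^2\|g\|_2^2$.
\item[(F4)] (Calder\'on--Zygmund) Let $X_1,X_2$ be finite dimensional normed spaces, and let $T$ be an integral operator on $\R$ with kernel $K(y,w):X_1\to X_2$. Suppose that $T:L^r(X_1)\to L^r(X_2)$ has norm at most $B$ for some $r\in(1,\infty]$, that
\[
\sup_{w,w'}\int_{|y-w|\ge2|w-w'|}\|K(y,w)-K(y,w')\|\,dy\le B,
\]
and that the same holds with the two variables of $K$ exchanged. Then $T:L^p(X_1)\to L^p(X_2)$ has norm at most $C_{p,r}B$.
\end{enumerate}

\section{Some properties of $\gamma$}

Replacing $(\gamma,u)$ by $(\gamma/\gamma(1),\gamma(1)u)$, we assume from now on that
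\begin{equation}\label{lip}
\gamma(1)=1,\qquad |u(x,y)-u(x,y')|\le\tfrac12|y-y'|.
\end{equation}
For $|t|\le1$ the map
\begin{equation}\label{Phi}
\Phi_{x,t}(y)=y-u(x,y)\gamma(t)\quad\text{satisfies}\quad \|\Phi_{x,t}'-1\|_\infty\le\tfrac12|\gamma(t)|\le\tfrac12 .
\end{equation}
In particular it is a bi-Lipschitz bijection of $\R$.

\begin{lemma}\label{curve}
Let $\kappa=\gamma''/\gamma'$. There are $\delta,\delta'>0$ such that for $0<s\le t\le1$,
\begin{enumerate}
\item[\rm(a)] $\gamma'(t)\simeq\gamma(t)/t$ and $(s/t)^{\delta'}\le\gamma(s)/\gamma(t)\le(s/t)^{\delta}$;
\item[\rm(b)] $|\kappa(t)-\kappa(s)|\gtrsim(t-s)/t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (ii) and (iii) we have $\delta/t\le(\log\gamma)'(t)\le\delta'/t$ for some $\delta,\delta'>0$, and integration gives (a). The same hypotheses give $|\kappa(t)|\simeq1/t$. Hence $|\kappa'|=\kappa^2|(\gamma'/\gamma'')'|\gtrsim t^{-2}$ by (i), and (b) follows from the mean value theorem.
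\end{proof}

\section{A commutator estimate}

\begin{lemma}\label{comm}
For each $1<p<\infty$ there is $\theta>0$ with the following property. If $\Phi:\R\to\R$ is Lipschitz and $\|\Phi'-1\|_\infty\le L\le1/2$, then
\[
\big\|\big(P_k(g\circ\Phi)-(P_kg)\circ\Phi\big)_k\big\|_{L^p(\ell^2)}\lesssim L^\theta\|g\|_p .
\]
\end{lemma}

\begin{proof}
By (F1) and a change of variables, the estimate holds with $\theta=0$ for all $1<p<\infty$. By interpolation it suffices to prove it for $p=2$, $\theta=1$ and Schwartz $g$. Put $\beta=1-\Phi'$. Writing $1=\beta+\Phi'$ and changing variables, we find
\begin{equation}\label{three}
P_k(g\circ\Phi)-(P_kg)\circ\Phi=P_k\big(\beta\cdot(g\circ\Phi)\big)-P_k\beta\cdot\big((\sigma_k*g)\circ\Phi\big)+R_kg,
\end{equation}
where $R_k$ has the kernel
\[
r_k(y,v)=\rho_k(y-\Phi^{-1}(v))-\rho_k(\Phi(y)-v)+P_k\beta(y)\,\sigma_k(\Phi(y)-v).
\]
The first term on the right of \eqref{three} has $L^2(\ell^2)$ norm $O(L\|g\|_2)$ by (F1). So does the second, by (F3), because $|(\sigma_k*g)\circ\Phi|\lesssim\omega_k*|g\circ\Phi|$.

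For the third term, note that $\int r_k(y,v)\,dv=P_k(\Phi'+\beta)(y)=0$. The numbers $\zeta=\Phi(y)-v$ and $\tilde\zeta=y-\Phi^{-1}(v)$ satisfy $|\zeta-\tilde\zeta|\le L|\tilde\zeta|$. Also $|(\Phi^{-1})'-1|\le2L$ and $|P_k\beta|\lesssim L$. The mean value theorem therefore gives
\[
|r_k(y,v)|+2^{-k}|\partial_vr_k(y,v)|\lesssim L\,2^k(1+2^k|\zeta|)^{-3}.
\]
Since $r_k(y,\cdot)$ has mean zero, its primitive $\int_{-\infty}^vr_k(y,v')\,dv'$ is $O(L2^{-k}\omega_k(\zeta))$. Integrating by parts in either direction, we get for Schwartz $G$
\[
|R_k(G')|\lesssim L2^k(\omega_k*|G|)\circ\Phi,\qquad |R_kG|\lesssim L2^{-k}(\omega_k*|G'|)\circ\Phi .
\]
Use the first bound with $G'=P_lg$ when $l\ge k$, and the second with $G=P_lg$ when $l<k$. This yields $\|R_kP_lg\|_2\lesssim L2^{-|k-l|}\|P_lg\|_2$. As $g=\sum_lP_lg$, Young's inequality on $\Z$ gives $\sum_k\|R_kg\|_2^2\lesssim L^2\|g\|_2^2$.
\end{proof}

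\section{A vector valued estimate for variable shifts}

Let $m\ge0$ and $\Lambda\ge1$. We call a sequence $(\mu_k)_{k\in\Z}$ of positive Borel measures on $\R^2$ \emph{$(m,\Lambda)$-admissible} if each $\mu_k$ is supported in $\{(a,b):|a-b|\le\Lambda2^{m-k}\}$ and both of its marginals are at most $\Lambda$ times Lebesgue measure. To such a sequence we attach
\begin{equation}\label{S}
K_k(y,w)=\iint\omega_k(y-a)\,\omega_k(w-b)\,d\mu_k(a,b),\qquad Sg(y)=\sup_k\int K_k(y,w)|g(w)|\,dw .
\end{equation}

\begin{lemma}\label{shift}
For $1<p<\infty$ we have
$\|(Sg_i)_i\|_{L^p(\ell^2)}\lesssim_{\Lambda}(m+1)\,\|(g_i)_i\|_{L^p(\ell^2)}$.
\end{lemma}

\begin{proof}
By monotone convergence we may restrict $k$ and $i$ to finite sets. The bound on the marginals gives $\int K_k(y,w)\,dw\lesssim1$. With $d=|w-w'|$, it also gives
\[
\int|K_k(y,w)-K_k(y,w')|\,dy\lesssim\int|\omega_k(w-b)-\omega_k(w'-b)|\,db\lesssim\min\{1,2^kd\}.
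\]
Suppose that $2^kd>3\Lambda2^m$. Then $|a-b|<d/3$ on the support of $\mu_k$, so $|y-w|\ge d$ forces $|y-a|>d/3$ or $|w-b|>d/3$. Hence
\[
\int_{|y-w|\ge d}K_k(y,w)\,dy\lesssim\int_{|v|>d/3}\omega_k(v)\,dv\lesssim(2^kd)^{-1},
\]
and likewise with $w'$ in place of $w$. Only $O(m+1)$ values of $k$ satisfy $1<2^kd\le3\Lambda2^m$. Therefore
\[
\int_{|y-w|\ge2d}\sum_k|K_k(y,w)-K_k(y,w')|\,dy\lesssim m+1 .
\]
Admissibility is symmetric in $a$ and $b$, so the same holds with the variables of $K_k$ exchanged.

Now apply (F4) twice. With $r=\infty$, $X_1=\mathbb C$ and $X_2=\ell^\infty_k$, it shows that $g\mapsto(\int K_k(\cdot,w)g(w)\,dw)_k$ maps $L^2$ to $L^2(\ell^\infty_k)$ with norm $O(m+1)$. Acting on each component, this operator then maps $L^2(\ell^2_i)$ to $L^2(\ell^2_i(\ell^\infty_k))$ with the same bound. A second application, with $r=2$, $X_1=\ell^2_i$ and $X_2=\ell^2_i(\ell^\infty_k)$, proves the lemma.
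\end{proof}

\section{The proof of the main theorem}

Write $z=(x,y)$ and $\C_tf(z)=f(x-t,\Phi_{x,t}(y))$. By \eqref{Phi}, the operators $\C_t$, $|t|\le1$, are uniformly bounded on $L^p$. For $j,J\ge1$ define
\[
A_j^\pm f=\int_{\pm t>0}\C_tf\;\phi(2^jt)\dtt,\qquad H_J=\sum_{j=1}^J(A_j^++A_j^-).
\]
For Schwartz $f$ and fixed $z$ we have $\C_tf(z)-f(z)=O(|t|+|t|^\delta)$. Thus, pointwise,
\[
H^\gamma f=\lim_{J\to\infty}H_Jf+\int_{-1}^1\C_tf\;(1-\varphi(2t))\dtt .
\]
The last term involves only $|t|\ge1/2$ and is bounded on $L^p$. By Fatou's lemma it suffices to bound $H_J$ uniformly in $J$. We fix $J$, and all sums in $j$ below run over $1\le j\le J$.

Since $P_k=Q_kP_k$, we have
\begin{equation}\label{diag}
P_kH_Jf=Q_k[P_k,H_J]f+Q_kH_JQ_k(P_kf).
\end{equation}
Apply Lemma \ref{comm} on each vertical line, with $g=f(x-t,\cdot)$, $\Phi=\Phi_{x,t}$ and $L=|\gamma(t)|/2\le|t|^\delta$. By Minkowski's inequality,
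\[
\|([P_k,H_J]f)_k\|_{L^p(\ell^2)}\lesssim\int_{-1}^1|t|^{\delta\theta}\,\frac{dt}{|t|}\,\|f\|_p\lesssim\|f\|_p .
\]
Recall that $|Q_kg|\lesssim M_2g$. In view of \eqref{diag}, (F1) and (F2), the theorem will follow from
\begin{equation}\label{goal}
\|(Q_kH_JQ_kg_k)_k\|_{L^p(\ell^2)}\lesssim\|(g_k)_k\|_{L^p(\ell^2)}.
\end{equation}

We sort the scales by the height of the curve, measured in wavelengths. For $k\in\Z$ and integers $m\ge0$, let
\[
\lambda_{j,k}(z)=2^k|u(z)|\gamma(2^{-j}),\qquad E_j^{k,m}=\{z:2^m\le\lambda_{j,k}(z)<2^{m+1}\}.
\]
Lemma \ref{curve}(a) gives
\begin{equation}\label{lac}
\lambda_{j+1,k}(z)\le2^{-\delta}\lambda_{j,k}(z).
\end{equation}
In particular, for fixed $k$ and $m$, the sets $E_j^{k,m}$ have bounded overlap. We decompose
\[
H_JQ_k=\mathcal L_k+\sum_{m\ge0}(T^+_{k,m}+T^-_{k,m}),
\]
where
\[
\mathcal L_k=\sum_j\one_{\{\lambda_{j,k}<1\}}(A_j^++A_j^-)Q_k,\qquad T^\pm_{k,m}=\sum_j\one_{E_j^{k,m}}A_j^\pm Q_k .
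\]
The next three lemmas control these pieces.

\begin{lemma}\label{low}
For all $k$ we have $|\mathcal L_kg|\lesssim H_1^*Q_kg+M_1M_2g$.
\end{lemma}

\begin{lemma}\label{decay}
For all $k$ and $m$ we have $\|T^\pm_{k,m}g\|_2\lesssim2^{-m/20}\|g\|_2$.
\end{lemma}

\begin{lemma}\label{growth}
For all $m$ and $1<p<\infty$ we have
\[
\|(Q_kT^\pm_{k,m}g_k)_k\|_{L^p(\ell^2)}\lesssim(m+1)^2\|(g_k)_k\|_{L^p(\ell^2)} .
\]
\end{lemma}

By Lemma \ref{low} and (F2), the contribution of $\mathcal L_k$ satisfies \eqref{goal}. By Lemma \ref{decay}, the linear map $(g_k)_k\mapsto(Q_kT^\pm_{k,m}g_k)_k$ has norm $O(2^{-m/20})$ on $L^2(\ell^2)$. Interpolating with Lemma \ref{growth}, we see that its norm on $L^p(\ell^2)$ decays exponentially in $m$, for each $1<p<\infty$. Summing in $m$ proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\medskip

The reflection $x\mapsto-x$ turns $T^-_{k,m}$ into $-T^+_{k,m}$, with $u(x,y)$ replaced by $u(-x,y)$ if $\gamma$ is even and by $-u(-x,y)$ if $\gamma$ is odd. So we need only treat the sign $+$ in Lemmas \ref{decay} and \ref{growth}. We write $I_j=[2^{-j-1},2^{-j+1}]$.

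\section{Proof of Lemma \ref{low}}

Fix $z$. By \eqref{lac}, the indices $j$ with $\lambda_{j,k}(z)<1$, if there are any, form an interval $j_0\le j\le J$, and $\sum_{j=j_0}^J\lambda_{j,k}(z)\lesssim1$. For such $j$ and $|t|\in I_j$ we have $2^k|u(z)\gamma(t)|\lesssim\lambda_{j,k}(z)<1$. Hence
\[
|\psi_k(w-u(z)\gamma(t))-\psi_k(w)|\lesssim\lambda_{j,k}(z)\,\omega_k(w),
\]
and so $|\C_tQ_kg(z)-Q_kg(x-t,y)|\lesssim\lambda_{j,k}(z)M_2g(x-t,y)$. Integrating in $t$ and summing in $j$, we see that $\mathcal L_kg(z)$ differs by $O(M_1M_2g(z))$ from
\[
\int Q_kg(x-t,y)\big(\varphi(2^{j_0}t)-\varphi(2^{J+1}t)\big)\dtt
=\int_1^2|\varphi'(r)|\int_{2^{-J-1}r<|t|\le2^{-j_0}r}Q_kg(x-t,y)\dtt\,dr .
\]
The right side is at most $2H_1^*Q_kg(z)$ in absolute value. \qed

\section{Proof of Lemma \ref{decay}}

Replacing $u(x,y)$ by $2^ku(x,2^{-k}y)$ preserves \eqref{lip}, so by a vertical dilation we may take $k=0$. Write $\lambda=2^m$, $E_j=E_j^{0,m}$ and $T=T^+_{0,m}$. Put
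\[
\Gamma_z(s)=y-u(z)\gamma(x-s),\qquad \chi_j(t)=\one_{\{t>0\}}\,\phi(2^jt)/t .
\]
Then
\[
Tg(z)=\sum_j\one_{E_j}(z)\iint g(s,w)\,\psi(\Gamma_z(s)-w)\,\chi_j(x-s)\,dw\,ds .
\]
With $\tz=(\tx,\ty)$, $h=\Gamma_z-\Gamma_{\tz}$ and $\Psi=\psi*\psi$, the kernel of $TT^*$ is $\sum_{i,j}K_{j,i}$, where
\begin{equation}\label{kernel}
K_{j,i}(z,\tz)=\one_{E_j}(z)\one_{E_i}(\tz)\int_I\Psi(h(s))\,\chi_j(x-s)\chi_i(\tx-s)\,ds
\end{equation}
and $I=(x-I_j)\cap(\tx-I_i)$. By symmetry,
\begin{equation}\label{TT}
\|T^*g\|_2^2\le2\sum_{i\le j}\iint|K_{j,i}(z,\tz)|\,|g(z)|\,|g(\tz)|\,dz\,d\tz .
\end{equation}

Let $i\le j$, $z\in E_j$ and $\tz\in E_i$. The interval $I$ has length at most $2^{1-j}$, and it is empty unless $|x-\tx|\le2^{1-i}$. By Lemma \ref{curve}(a) and (iii), we have on $I$
\begin{equation}\label{sizes}
|\Gamma_z'|\simeq\lambda2^j,\quad|\Gamma_{\tz}'|\simeq\lambda2^i,\quad|h-(y-\ty)|\lesssim\lambda,\quad|h^{(n)}|\lesssim\lambda2^{nj}\quad(n=1,2,3).
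\end{equation}
Let $\eps=c\lambda^{-1/5}$, where $c\in(0,1)$ is a small constant depending only on $\gamma$. We split $K_{j,i}=K^{\rm tr}_{j,i}+K^{\rm tan}_{j,i}$ by inserting into \eqref{kernel} the factors $1-\varphi(h'/(\eps\lambda2^j))$ and $\varphi(h'/(\eps\lambda2^j))$, respectively.

\subsection*{The transversal part}
Let
\[
b(s)=\chi_j(x-s)\chi_i(\tx-s)\big(1-\varphi(h'(s)/(\eps\lambda2^j))\big).
\]
This is a $C^2$ function supported in $I$, and $|h'|\ge\eps\lambda2^j$ on its support. There, by \eqref{sizes},
\[
|b^{(n)}|\lesssim2^{i+j}(2^j/\eps)^n,\qquad|(1/h')^{(n)}|\lesssim(\eps\lambda2^j)^{-1}(2^j/\eps)^n\qquad(n=0,1,2).
\]
Since $\widehat\Psi$ vanishes near the origin, $\Psi=\Theta''$ for a Schwartz function $\Theta$. As $\lambda\ge1$, \eqref{sizes} gives $|\Theta(h)|\lesssim\omega((y-\ty)/\lambda)$ on $I$. Two integrations by parts yield
\[
\Big|\int\Psi(h)\,b\,ds\Big|=\Big|\int\Theta(h)\Big(\frac1{h'}\Big(\frac b{h'}\Big)'\Big)'ds\Big|
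\lesssim\frac1{\eps^4\lambda}\cdot2^i\one_{\{|x-\tx|\le2^{1-i}\}}\cdot\frac1\lambda\,\omega\Big(\frac{y-\ty}\lambda\Big).
\]
The right side is $\eps^{-4}\lambda^{-1}$ times an averaging kernel that does not depend on $j$. We sum in $j$ using the bounded overlap of the sets $E_j$, integrate in $z$, and then sum in $i$ in the same way. The contribution of $K^{\rm tr}$ to \eqref{TT} is thus at most a constant times
\begin{equation}\label{tr}
\eps^{-4}\lambda^{-1}\sum_i\int_{E_i}|g|\,M_1M_2g\lesssim\eps^{-4}\lambda^{-1}\|g\|_2^2 .
\end{equation}

\subsection*{The tangential part}
Here $|\Gamma_z'-\Gamma_{\tz}'|\le2\eps\lambda2^j$. If $c$ is small enough, the first two estimates in \eqref{sizes} then force $j-i\le D$ for a constant $D$ depending only on $\gamma$. For all $i,j$ with $|i-j|\le D$, in either order, define
\[
N_{j,i}(z,\tz)=\one_{E_j}(z)\one_{E_i}(\tz)\,2^{i+j}\int_I\omega(h(s))\,\one_{\{|h'(s)|\le2\eps\lambda2^{\max\{i,j\}}\}}\,ds .
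\]
Then $|K^{\rm tan}_{j,i}|\lesssim N_{j,i}$ and $N_{j,i}(z,\tz)=N_{i,j}(\tz,z)$. The following lemma is the heart of the proof.

\begin{lemma}\label{tangency}
Fix $|i-j|\le D$, $z\in E_j$ and $\tx\ne x$, and let $r=2^{-j}$. Let $Z$ be the set of $s\in I$ for which there exists $\ty\in\R$ such that $h=\Gamma_z-\Gamma_{(\tx,\ty)}$ satisfies
\begin{equation}\label{touch}
|h(s)|\le\eps\lambda,\qquad|h'(s)|\le2\eps\lambda2^{\max\{i,j\}}.
\end{equation}
Then $\operatorname{diam}Z\lesssim\eps r^2/|x-\tx|$.
\end{lemma}

\begin{proof}
Write $u_0=u(z)$, so that $|u_0|\simeq\lambda/\gamma(r)\ge\lambda$. For $s\in I$, the coefficient and the height that would give exact tangency at $s$ are
\[
U(s)=u_0\,\frac{\gamma'(x-s)}{\gamma'(\tx-s)},\qquad Y(s)=\Gamma_z(s)+U(s)\gamma(\tx-s).
\]
Indeed,
\[
h'(s)=\big(U(s)-u(\tz)\big)\gamma'(\tx-s),\qquad h(s)=Y(s)-\ty-\big(U(s)-u(\tz)\big)\gamma(\tx-s).
\]
On $I$ we have $\gamma'(\tx-s)\simeq\gamma(r)/r$ and $0<\gamma(\tx-s)\le1$. Hence \eqref{touch} implies
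\begin{equation}\label{near}
|u(\tx,\ty)-U(s)|+|\ty-Y(s)|\lesssim\eps|u_0| .
\end{equation}
Differentiation gives
\[
U'(s)=U(s)\big(\kappa(\tx-s)-\kappa(x-s)\big),\qquad Y'(s)=U'(s)\gamma(\tx-s).
\]
By Lemma \ref{curve}, $|U'|\gtrsim|u_0||x-\tx|/r^2$ on $I$. In particular $U'$ has constant sign, and therefore $|Y(s_1)-Y(s_2)|\le|U(s_1)-U(s_2)|$ for $s_1,s_2\in I$. If $s_1,s_2\in Z$, then \eqref{near} and the Lipschitz condition \eqref{lip} give
\[
|U(s_1)-U(s_2)|\le\tfrac12|Y(s_1)-Y(s_2)|+O(\eps|u_0|)\le\tfrac12|U(s_1)-U(s_2)|+O(\eps|u_0|).
\]
Thus $|U(s_1)-U(s_2)|\lesssim\eps|u_0|$, and the lower bound for $|U'|$ completes the proof.
\end{proof}

For fixed $z$, $\tx$ and $s$, the map $\ty\mapsto h(s)=\Gamma_z(s)-\Phi_{\tx,\tx-s}(\ty)$ is bi-Lipschitz by \eqref{Phi}. So the $\ty$-integral of the integrand in $N_{j,i}$ is always $O(1)$. If $s\notin Z$, this integrand vanishes unless $|h(s)|>\eps\lambda$, and its $\ty$-integral is $O(1/(\eps\lambda))$. Moreover $\operatorname{diam}Z\le2r$, so Lemma \ref{tangency} gives $\operatorname{diam}Z\lesssim(\eps r^3/|x-\tx|)^{1/2}$. Consequently
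\[
\int N_{j,i}(z,\tz)\,d\tz\lesssim\one_{E_j}(z)\,r^{-2}\int_{|x-\tx|\lesssim r}\Big(\Big(\frac{\eps r^3}{|x-\tx|}\Big)^{1/2}+\frac r{\eps\lambda}\Big)d\tx
\lesssim\one_{E_j}(z)\Big(\eps^{1/2}+\frac1{\eps\lambda}\Big).
\]
By bounded overlap, the symmetric kernel $\sum_{|i-j|\le D}N_{j,i}$ has $\tz$-integral $O(\eps^{1/2}+(\eps\lambda)^{-1})$, uniformly in $z$. Schur's test, \eqref{TT} and \eqref{tr} now give
\[
\|T^*g\|_2^2\lesssim\big(\eps^{-4}\lambda^{-1}+\eps^{1/2}+(\eps\lambda)^{-1}\big)\|g\|_2^2\lesssim\lambda^{-1/10}\|g\|_2^2 .
\]
This proves Lemma \ref{decay}. \qed

\section{Proof of Lemma \ref{growth}}

We dominate $Q_kT^+_{k,m}$ by an average of compositions of two operators of the form \eqref{S}, one in each variable. Cut $I_j$ into $2^m$ equal intervals $I_{j,n}$, $0\le n<2^m$. Their left endpoints are $t_{j,n}=2^{-j}\tau_n$, where $\tau_n=\frac12+\frac32n2^{-m}$ does not depend on $j$.

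Let $S_n$ be the operator \eqref{S}, acting in $x$, whose $l$-th measure is the image of Lebesgue measure under $a\mapsto(a,a-2^{m-l}\tau_n)$. This sequence is $(m,2)$-admissible, and its $l$-th kernel is $(\omega_l*\omega_l)(x-w-2^{m-l}\tau_n)$. Taking $l=j+m$, we obtain
\[
2^j\int_{I_{j,n}}|g(x-t,w)|\,dt\lesssim2^{-m}S_ng(x,w).
\]
If $z\in E_j^{k,m}$ and $t\in I_{j,n}$, then $|u(z)|\,|\gamma(t)-\gamma(t_{j,n})|\lesssim2^{-k}$ by Lemma \ref{curve}(a). Hence $|\psi_k(\Phi_{x,t}(y)-w)|\lesssim\omega_k(\Phi_{x,t_{j,n}}(y)-w)$, and so
\[
|T^+_{k,m}g(z)|\lesssim2^{-m}\sum_n\sum_j\one_{E_j^{k,m}}(z)\int\omega_k\big(\Phi_{x,t_{j,n}}(y)-w\big)\,S_ng(x,w)\,dw .
\]
Convolving in $y$ with $|\psi_k|\lesssim\omega_k$, we arrive at
\begin{equation}\label{dom}
|Q_kT^+_{k,m}g(x,y)|\lesssim2^{-m}\sum_nS^{x,n}\big[S_ng(x,\cdot)\big](y).
\end{equation}
Here $S^{x,n}$ is the operator \eqref{S} for the measures $\mu_k$ given by
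\[
\iint F\,d\mu_k=\sum_j\int\one_{E_j^{k,m}}(x,a)\,F\big(a,\Phi_{x,t_{j,n}}(a)\big)\,da .
\]

We claim that this sequence is $(m,\Lambda)$-admissible with $\Lambda$ depending only on $\gamma$. Let $(x,a)\in E_j^{k,m}$ and $b=\Phi_{x,t_{j,n}}(a)$. Then $|a-b|=|u(x,a)|\gamma(t_{j,n})\lesssim2^{m-k}$, which is the support condition. The first marginal has bounded density because the sets $E_j^{k,m}$ have bounded overlap. To the density of the second marginal, each $j$ contributes at most $2$, by \eqref{Phi}. Since $|a-b|\le|u(x,a)|$, the Lipschitz condition gives $|u(x,b)-u(x,a)|\le\frac12|u(x,a)|$. So the index $j$ contributes at the point $b$ only if
\[
2^{m-1}\le\lambda_{j,k}(x,b)<3\cdot2^m .
\]
By \eqref{lac}, this holds for $O(1)$ values of $j$. The claim follows.

Finally, apply \eqref{dom} with $g=g_k$, and use Lemma \ref{shift} first in $y$ for fixed $x$, then in $x$ for fixed $y$. As there are $2^m$ values of $n$, we obtain
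\[
\|(Q_kT^+_{k,m}g_k)_k\|_{L^p(\ell^2)}\lesssim(m+1)\,2^{-m}\sum_n\|(S_ng_k)_k\|_{L^p(\ell^2)}\lesssim(m+1)^2\|(g_k)_k\|_{L^p(\ell^2)} .
\]
This proves Lemma \ref{growth}. \qed

\end{document}
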